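\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\title[Six points in the plane and the Prym map]{Six points in the plane and the Prym map, \\ with a short proof of Verra's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Verra proved that the period map of the quartic threefolds $a^2=b$, where $b$ defines the Igusa quartic and $a$ is a quadratic form, is birationally the degree $36$ cover of $\mathcal A_5$ by the double sixes in the fibres of the Prym map $\mathfrak p:\mathcal R_6\to\mathcal A_5$. We give a short proof. Such a threefold is a hypersurface in the moduli space of six points of the plane, and forgetting one point at a time yields six Prym curves. Symmetry forces these to be six skew lines in a fibre of $\mathfrak p$. An upper bound for a degree then shows that the vector space of the forms $a$ is birational to the Galois closure of $\mathfrak p$. Verra's theorem follows by taking a quotient, and so do his rationality theorems.
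\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The Igusa quartic $B\subset\mathbb P^4$ is the threefold
$$ z_1+\dots+z_6=0,\qquad 4(z_1^4+\dots+z_6^4)=(z_1^2+\dots+z_6^2)^2, $$
and its automorphism group is $\mathfrak S_6$. It is known both as a compactified moduli space of abelian surfaces, \cite{vdG}, and as the branch divisor of Coble's moduli space of six points of the plane, \cite{Co}. In \cite{V} Verra linked it to the Prym map
$$\mathfrak p:\mathcal R_6\to\mathcal A_5.$$
Our purpose is to derive his results from Coble's description of $B$. They are restated below as Theorems {\sf B} and {\sf C}, after some notation. We work over $\mathbb C$, and maps between moduli spaces are rational maps.

Let $b$ be an equation of $B$ and let $V:=H^0(\mathcal O_{\mathbb P^4}(2))$, a vector space of dimension $15$. An \emph{Igusa pencil} is a pencil $\lambda a^2+\mu b=0$ with $a\in V$, and its members are the \emph{$E_6$-quartic threefolds}. The quotients of these two families by $\Aut B$ are denoted by $\mathcal P^I$ and $\mathcal X$. A general $E_6$-quartic has the form
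$$X_a:=\{a^2=b\}\subset\mathbb P^4 .$$
It has $30$ nodes, and their blow up $\tilde X_a$ has an intermediate Jacobian of dimension $5$, see Theorem \ref{jac}. This defines the \emph{period map} $\mathfrak j:\mathcal X\to\mathcal A_5$.

By the work of Donagi and Smith, a general fibre of $\mathfrak p$ is a copy of the configuration of the $27$ lines of a cubic surface. A \emph{six} is a set of six pairwise skew lines. The $72$ sixes are paired into $36$ \emph{double sixes}. Thus $\mathfrak p$ determines three further covers of $\mathcal A_5$:
\begin{enumerate}
\item $\mathfrak j':\mathcal D_6\to\mathcal A_5$, of degree $36$, parametrizing the double sixes;
\item $\mathcal R'$, parametrizing the double sixes with one of their lines marked;
\item $\mathcal N$, of degree $72\cdot 720=51840$, parametrizing the \emph{ordered} sixes.
\end{enumerate}
The cover $\mathcal N$ is the Galois closure of $\mathfrak p$.

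We will realize $X_a$ as a hypersurface in the moduli space of six ordered points of $\mathbb P^2$. Forgetting the $i$-th point fibres it in conics, and the discriminant of this fibration is a Prym curve $\delta_i(a)\in\mathcal R_6$.

\medskip\noindent
{\sf Theorem A.} {\it For a general $a\in V$ the points $\delta_1(a),\dots,\delta_6(a)$ form a six in the fibre of $\mathfrak p$ over $J\tilde X_a$, and $\delta_1(-a),\dots,\delta_6(-a)$ complete it to a double six. The map $\Phi:=(\delta_1,\dots,\delta_6):V\to\mathcal N$ is birational.}

\medskip
In particular the Galois closure of the Prym map is rational. The main theorem of \cite{V} is obtained by dividing by a group of order $1440$. In its statement $\mathcal R_6^{cb}$ is the moduli space of the conic bundles just mentioned, and $n:\mathcal R_6^{cb}\to\mathcal R_6$ is induced by the discriminant.

\medskip\noindent
{\sf Theorem B} (\cite{V}, Theorems B and D){\sf .} {\it The assignment $X_a\mapsto\{\delta_i(\pm a)\}$ defines a birational map $\phi:\mathcal X\to\mathcal D_6$ such that $\mathfrak j=\mathfrak j'\circ\phi$. Moreover $\mathcal R_6^{cb}$ and $\mathcal R'$ are birational over $\mathcal R_6$. In particular $\deg\mathfrak j=36$ and $\deg n=16$.}

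\medskip
Finally, let $\mathcal R_6^{ps}$ be the moduli space of \emph{Prym sextics} $(\Gamma,\theta)$. Here $\Gamma$ is a plane sextic with four nodes in general position and $\theta\in\Pic\Gamma$ is a $2$-torsion element. As in \cite{FV}, we require that $\theta$ stay non trivial on the normalization.

\medskip\noindent
{\sf Theorem C} (\cite{V}, Theorems A and C){\sf .} {\it The spaces $\mathcal X$, $\mathcal P^I$ and $\mathcal R_6^{ps}$ are rational.}

\medskip
Let us compare the two proofs. Verra first computes $\deg\mathfrak j$ through Steiner maps and the birational equivalence of \cite{FV} between Prym sextics and nodal conic bundles. That equivalence rests on the existence of symmetric resolutions, \cite{B2}. He then determines the incidences among the twelve Prym curves by the tetragonal construction and a series of monodromy arguments. Working on $V$, where the six points are ordered, avoids both steps. The six curves are skew because $\mathfrak S_6$ is doubly transitive. This bounds the degree of $V\to\mathcal A_5$ from below by $51840$, so only an upper bound is left to prove, and that is linear algebra.

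The geometric objects are not new. The bundle $\mathcal V$ of section 2, its global generation, and the count of the Prym sextics over a Prym curve are due to Farkas and Verra, \cite{FV}. The small resolution of Coble's fourfold and its conic bundles were used by Cheltsov, Kuznetsov and Shramov for the $\mathfrak S_6$-invariant quartics, \cite{CKS}. The extension to all $X_a$ and the twelve Prym curves are in \cite{V}. We reprove what we need of this. Our contribution is the argument of section 5, together with the remark that the inequality of section 4 suffices for it. We have not seen the birationality of $\Phi$ stated before.

Apart from textbook material, the proof of Theorems {\sf A} and {\sf B} uses the following four results. The last one is needed already to define $\mathcal D_6$.

\begin{enumerate}
\item[(P1)] \emph{Six points}, \cite{Co}, \cite{DO} I, \cite{HMSV} 2.3. Let $R_k$ be the space of $\mathrm{SL}_3$-invariant forms of multidegree $(k,\dots,k)$ on $(\mathbb P^2)^6$. The space $R_1$ has dimension $5$ and is spanned by the products of brackets $(ijk)(lmn)$. Let $w\in R_2$ be the determinant which vanishes when the six points lie on a conic. The ring $\bigoplus R_k$ is generated by $R_1$ and $w$, with the single relation $w^2=b$, where $b\in\Sym^4R_1$ is an equation of $B$. Permuting the points induces the action of $\Aut B$ on $\mathbb P^4$. The singular locus of $B$ consists of $15$ lines, and $B$ has a transversal ordinary double point at a general point of each, \cite{D} 9.4.
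\item[(P2)] \emph{Genus six}, \cite{SB}. Let $S$ be the quintic Del Pezzo surface. The moduli map $|-2K_S|=\mathbb P^{15}\to\mathcal M_6$ is birationally a Galois cover with group $\Aut S\cong\mathfrak S_5$.
\item[(P3)] \emph{Conic bundles}, \cite{B1}, \cite{Be}, see \cite{P1} 7. Let $Q$ be a smooth conic bundle over a smooth projective rational surface, with smooth discriminant $C$. Assume that the double cover of $C$ parametrizing the lines in the fibres is connected. Then $JQ$ is the Prym variety of this cover, as a principally polarized abelian variety.
\item[(P4)] \emph{The Prym map}, \cite{DS}, \cite{Do} 4.2. The varieties $\mathcal R_6$ and $\mathcal A_5$ are irreducible of dimension $15$, and $\deg\mathfrak p=27$. The monodromy group of $\mathfrak p$ is $W(E_6)$, acting on a general fibre as the group of all incidence preserving permutations of the $27$ lines.
\end{enumerate}

\section{Six points in $\mathbb P^2$: the fourfold $Y$ and the bundle $\mathbb P$}

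We use the equation $b$ of (P1), so that $V=\Sym^2R_1$ and $R_2=V\oplus\mathbb Cw$. The moduli space of six ordered points is the \emph{Coble fourfold}
$$Y:=\Proj\bigoplus R_k=\{w^2=b\}\subset\mathbb P(1^5,2).$$
Its projection to $\mathbb P^4$ maps the hypersurface $Y_a:=\{w=a\}$ isomorphically onto $X_a$.

Fix four points $e_1,\dots,e_4\in\mathbb P^2$ in general position. A general sextuple is projectively equivalent to a unique sextuple $(e_1,\dots,e_4,x,y)$. Hence $Y$ is birational to $\mathbb P^2\times\mathbb P^2$, and $R_k$ becomes a space of forms of bidegree $(k,k)$ in $(x,y)$. The elements of $R_1$ vanish at the points $(e_i,e_i)$. By dimension, $R_1$ is the space of all bilinear forms with this property. It is the sum of the skew forms and of the polar forms of the conics through $e_1,\dots,e_4$. For a suitable basis $f_1,f_2$ of these conics we have
$$w=f_1(x)f_2(y)-f_2(x)f_1(y).$$

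Let $\sigma:S\to\mathbb P^2$ be the blow up of the $x$-plane at $e_1,\dots,e_4$. Denote by $E=\sum E_i$ its exceptional divisor and by $L$ the pull-back of a line. Following \cite{FV}, let
$$\mathcal V\subset\mathcal O_S(L)\otimes\langle y_1,y_2,y_3\rangle$$
be the sheaf of linear forms in $y$ which, along each $E_i$, vanish at $y=e_i$. Near a point of $E_i$ we choose coordinates such that
\begin{equation}\label{local}
e_i=(0:0:1),\qquad x=(t:tv:1),\qquad E_i=\{t=0\},
\end{equation}
the point being $t=v=0$. Then $y_1,y_2,ty_3$ is a local frame of $\mathcal V$. Thus $\mathcal V$ is locally free of rank $3$ and $\det\mathcal V\sim 3L-E\sim-K_S$.

\begin{lemma}\label{gen}
The space $R_1$ generates $\mathcal V$, and $w$ is a section of $\Sym^2\mathcal V$.
\end{lemma}

\begin{proof}
At a point $x\notin E$ the skew forms give all linear forms in $y$ vanishing at $x$. The polar form of a conic of the pencil not containing $x$ gives one more. At the point $t=v=0$ of (\ref{local}), consider $x_3y_1-x_1y_3$, $x_3y_2-x_2y_3$ and the polar form of the conic of the pencil tangent to $x_1=0$. Their values are $y_1-ty_3$, $y_2$ and $y_1+ty_3$, which span the fibre. Finally, $t$ divides $f_1(x),f_2(x)$, and $y_3^2$ does not occur in $f_1(y),f_2(y)$. This proves the statement on $w$.
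\end{proof}

Let $u:\mathbb P:=\Proj\Sym\mathcal V\to S$ be the associated $\mathbb P^2$-bundle and $h$ its tautological class. Over $S\setminus E$ it is the product with the $y$-plane, so $u$ forgets the sixth point. By the lemma, $R_1$ and $w$ define a birational morphism
$$c:\mathbb P\to Y.$$
Since $\det\mathcal V\sim-K_S$, we have $K_{\mathbb P}\sim-3h$.

\section{Conic bundles and $E_6$-quartic threefolds}

For $a\in V$ we put
$$q_a:=w-a={}^ty\,A_a(x)\,y,\qquad Q_a:=\{q_a=0\}=c^{-1}(Y_a)\subset\mathbb P.$$
Here $A_a$ is a symmetric $3\times3$ matrix of quadratic forms in $x$. Let $C_a\in|-2K_S|$ be the discriminant of $q_a$, viewed as a section of $\Sym^2\mathcal V$. Let $\Gamma_a:=\{\det A_a=0\}\subset\mathbb P^2$.

\begin{proposition}\label{disc}
Let $a$ be general. Then:
\begin{enumerate}
\item $Q_a$ is smooth and the fibres of $u|Q_a$ are conics of rank $\geq2$;
\item $C_a$ is smooth of genus $6$, and $\Gamma_a=\sigma(C_a)$ is a sextic whose singularities are nodes at $e_1,\dots,e_4$;
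\item $A_a$ has rank $2$ along $\Gamma_a$, and the kernel of $A_a(e_i)$ is spanned by $e_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{gen}, $V$ generates $\Sym^2\mathcal V$. So $Q_a$ is smooth by Bertini's theorem. Moreover the map $(a,s)\mapsto q_a(s)$, from $V\times S$ to the total space of $\Sym^2\mathcal V$, is smooth, and so is its restriction over $E$. Ternary quadratic forms of rank $\leq1$ have codimension $3$, and the determinant vanishes simply along those of rank $2$. By generic smoothness, $q_a$ has rank $\geq2$ everywhere and $C_a$ is smooth and transversal to $E$. The curve $C_a$ is connected because it is ample, it has genus $6$ by adjunction, and $C_a\cdot E_i=2$.

In the coordinates (\ref{local}) we have $A_a=DMD$, where $D=\mathrm{diag}(1,1,t)$ and $M$ is the matrix of $q_a$ in the frame of $\mathcal V$. Therefore $\det A_a=t^2\det M$, which gives (2). Also, $A_a(e_i)$ is the upper left $2\times2$ block of $M(0,0)$ bordered by zeros. This block is invertible for a general $a$, since $V$ generates $\Sym^2\mathcal V$. This gives (3).
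\end{proof}

By (3) the cokernel of $A_a$ is a line bundle on $\Gamma_a$. We write it as $\theta_a(2)$:
\begin{equation}\label{res}
0\to\mathcal O_{\mathbb P^2}(-2)^3\xrightarrow{\ A_a\ }\mathcal O_{\mathbb P^2}\otimes\langle y_1,y_2,y_3\rangle\to\theta_a(2)\to0 .
\end{equation}
It is dual to the kernel $N\subset\mathcal O_{\Gamma_a}^3$ of $A_a|\Gamma_a$. Taking cohomology in (\ref{res}) and using (3), we obtain the following fact.

\smallskip
\begin{itemize}
\item[$(*)$] \emph{The sections of $\theta_a(2)$ are the linear forms in $y$. Such a section vanishes at the node $e_i$ if and only if the linear form vanishes at $y=e_i$.}
\end{itemize}
\smallskip
Let $\eta_a$ be the pull-back of $\theta_a$ to $C_a$.

\begin{proposition}\label{prym}
For a general $a$ the bundle $\theta_a$ is $2$-torsion and $\eta_a$ is non trivial. The double cover of $C_a$ parametrizing the lines in the fibres of $u|Q_a$ is the one defined by $\eta_a$.
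\end{proposition}

\begin{proof}
On $F:=\mathcal O_{\Gamma_a}^3/N$ the matrix $A_a$ induces a non degenerate quadratic form with values in $\mathcal O(2)$. Since $\det F=\theta_a(2)$, the discriminant of this form trivializes $\theta_a^{2}$. Its two square roots distinguish the two isotropic lines of $F$. This identifies the two \'etale covers over $C_a\setminus E$, hence over $C_a$.

The sections of $\theta_a(2)$ vanishing at the four nodes are the sections of $\eta_a(2L-E)$ on $C_a$. By $(*)$ the only one is zero. If $\eta_a$ were trivial, $f_1$ would give a non zero one.
\end{proof}

We have thus defined the \emph{discriminant map}
$$\delta:V\to\mathcal R_6,\qquad a\mapsto(C_a,\eta_a).$$

\begin{theorem}\label{jac}
For a general $a$ the singularities of $X_a$ are $30$ nodes, and $J\tilde X_a=\mathfrak p(\delta(a))$.
\end{theorem}

\begin{proof}
The fourfold $Y$ is singular exactly over $\Sing B$. By Bertini's theorem $X_a\cong Y_a$ is therefore smooth off the $30$ points of $\Sing B\cap\{a=0\}$. At these points $a$ is a coordinate along a double line of $B$, so $a^2=b$ defines a node.

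The morphism $c:Q_a\to X_a$ is birational, and $K_{Q_a}\sim-h\sim c^*K_{X_a}$ by adjunction. Since nodes are terminal singularities, $c|Q_a$ contracts no divisor. Thus it is a small resolution, and $\tilde X_a$ is the blow up of $Q_a$ along $30$ smooth rational curves. Hence $J\tilde X_a=JQ_a$, \cite{CG} 3.11. We conclude by (P3) and Proposition \ref{prym}.
\end{proof}

\section{Prym sextics and the degree of the discriminant map}

Let $V^\circ\subset V$ be a dense open set where the statements of section 3 hold.

\begin{proposition}\label{inj}
An element $a\in V^\circ$ is determined by the curve $\Gamma_a\subset\mathbb P^2$ and the class $\theta_a\in\Pic\Gamma_a$.
\end{proposition}

\begin{proof}
Assume that $\Gamma_a=\Gamma_{a'}$ and $\theta_a\cong\theta_{a'}$. By $(*)$ the isomorphism induces an automorphism of $\langle y_1,y_2,y_3\rangle$ whose transpose fixes the four points $e_i\in\mathbb P^2$. This automorphism is then a scalar. So the surjections in (\ref{res}) for $a$ and $a'$ have the same kernel, that is $A_{a'}=A_aT$ with $T\in\mathrm{GL}_3(\mathbb C)$.

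Now $A_a(e_i)Te_i=A_{a'}(e_i)e_i=0$. By Proposition \ref{disc} (3), $T$ also fixes the four points, so it is a scalar $\lambda$. Thus $w-a'=\lambda(w-a)$. Since $w\notin V$, we get $\lambda=1$ and $a'=a$.
\end{proof}

\begin{theorem}\label{bound}
The maps $a\mapsto C_a\in|-2K_S|$ and $\delta$ are dominant, and $\deg\delta\leq1920$.
\end{theorem}

\begin{proof}
The normalization $C\to\Gamma$ of a $4$-nodal sextic induces a surjection $\Pic^0\Gamma\to\Pic^0C$ with kernel $(\mathbb C^*)^4$. So every $2$-torsion element of $\Pic C$ comes from exactly $16$ of $\Pic\Gamma$. By Proposition \ref{inj} the map $a\mapsto C_a$ has finite fibres on $V^\circ$. Hence it dominates $|-2K_S|=\mathbb P^{15}$. By (P2) $V$ dominates $\mathcal M_6$, hence it dominates $\mathcal R_6$.

Let $(C,\eta)\in\mathcal R_6$ be general. By (P2) there are $120$ members of $|-2K_S|$ isomorphic to $C$, each by a unique isomorphism because $\Aut C$ is trivial. On the plane model of each of them $\eta$ has $16$ lifts of order two. By Proposition \ref{inj}, at most $120\cdot16=1920$ points of $V^\circ$ are sent to $(C,\eta)$.
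\end{proof}

\section{The period map $\mathfrak j$ and the ordered sixes}

The group $\mathfrak S_6$ acts on $Y$ by permuting the six points, and it multiplies $w$ by the sign. Therefore
$$g(Y_a)=Y_{g*a},\qquad\text{where } g*a:=\sgn(g)\,g(a).$$
We let $G:=\mathfrak S_6\times\{\pm1\}$ act on $V$ by $*$ and by $a\mapsto\pm a$.

If $X_a=X_{a'}$, then $(1-\lambda)b=a'^2-\lambda a^2$ for some $\lambda$. Since $b$ is irreducible, $\lambda=1$ and $a'=\pm a$. Hence, birationally,
\begin{equation}\label{quot}
\mathcal X=V/G .
\end{equation}
By Theorem \ref{jac} the map $\mathfrak p\circ\delta$ is $G$-invariant, and it induces $\mathfrak j$ on $V/G$.

Let $\mathfrak S_4\subset\mathfrak S_5\subset\mathfrak S_6$ permute the first four and the first five points. Let $S^\circ\subset S$ be the open set where no three of $e_1,\dots,e_4,x$ are collinear. Then $u^{-1}(S^\circ)$ parametrizes the projective classes of sextuples whose first five points are in general position. An element $g\in\mathfrak S_5$ acts on it by an automorphism of $\mathbb P^2$-bundles which carries $Q_a$ to $Q_{g*a}$. So it identifies their discriminant double covers, and $\delta(g*a)=\delta(a)$. We can therefore define
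$$\delta_i(a):=\delta(g^{-1}*a),\qquad\text{for any } g\in\mathfrak S_6\text{ with }g(6)=i.$$
This is the discriminant of the fibration of $Y_a$ which forgets the $i$-th point. We have
\begin{equation}\label{equiv}
\mathfrak p\circ\delta_i=\mathfrak p\circ\delta,\qquad\delta_{g(i)}(g*a)=\delta_i(a)\quad(g\in\mathfrak S_6).
\end{equation}

\begin{remark}
In \cite{V} the space $\mathcal R_6^{cb}$ is defined as $|\mathcal O_{\mathbb P}(2)|/\mathfrak S_5$. Since $c$ is birational and $Y$ is normal, $H^0(\mathcal O_{\mathbb P}(2))=R_2$. So the $Q_a$ form an affine chart of this linear system. Birationally $\mathcal R_6^{cb}$ is then $V/\mathfrak S_5$, and $n$ is induced by $\delta$.
\end{remark}

Let $\mathbb F$ be the configuration of the $27$ lines, labelled after Schl\"afli as $l_i$, $\overline l_i$, $m_{ij}$ with $1\leq i,j\leq6$, \cite{D} 9.1. The lines $l_i,\overline l_i$ form a double six $\mathsf s$, and permuting the indices embeds $\mathfrak S_6$ in $W(E_6)=\Aut\mathbb F$. This group has order $51840$ and acts simply transitively on the ordered sixes.

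Thus an ordered six in a general fibre of $\mathfrak p$ is the same as a \emph{marking}, that is an isomorphism $\mu$ from $\mathbb F$ to that fibre, the six being $\mu(l_1),\dots,\mu(l_6)$. An element $\gamma\in W(E_6)$ acts on $\mathcal N$ by $\mu\mapsto\mu\circ\gamma^{-1}$. By (P4) the variety $\mathcal N$ is irreducible.

\begin{proof}[\sf Proof of Theorem A]
We prove below the following

\smallskip
{\sf Claim}: {\it for a general $a$ the lines $\delta_1(a),\dots,\delta_6(a)$ are pairwise skew.}

\smallskip\noindent
Granting it, $\Phi=(\delta_1,\dots,\delta_6)$ is a map $V\to\mathcal N$ over $\mathcal A_5$. It is dominant, because $\mathfrak p\circ\delta$ is dominant and $\mathcal N$ is irreducible. By Theorem \ref{bound},
$$51840\cdot\deg\Phi=\deg(\mathfrak p\circ\delta)\leq27\cdot1920=51840 .$$
Hence $\Phi$ is birational and $\deg\delta=1920$.

Let $\mu_a$ be the marking $\Phi(a)$. By (\ref{equiv}) we have $\mu_{g*a}=\mu_a\circ g^{-1}$ for $g\in\mathfrak S_6$. Since $X_{-a}=X_a$, we also have $\mu_{-a}=\mu_a\circ\rho^{-1}$ for some $\rho\in W(E_6)$ independent of the general $a$. This $\rho$ is an involution commuting with $\mathfrak S_6$, and $\rho\neq1$ because $\Phi$ is birational.

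The stabilizer of $i$ in $\mathfrak S_6$ fixes no line other than $l_i$ and $\overline l_i$. So $\rho(l_i)$ is one of these two, and by transitivity the same alternative holds for all $i$. As $\rho\neq1$, we get $\rho(l_i)=\overline l_i$. In other words $\delta_i(-a)=\mu_a(\overline l_i)$, so the twelve points $\delta_i(\pm a)$ form the double six $\mu_a(\mathsf s)$.
\end{proof}

\begin{proof}[\sf Proof of the claim]
Two points in a general fibre of $\mathfrak p$ are equal, incident or skew, and monodromy preserves these three relations. Since $V$ is irreducible, one of them holds between $\delta_i(a)$ and $\delta_j(a)$ for all general $a$. By (\ref{equiv}) and the double transitivity of $\mathfrak S_6$, it is the same for all $i\neq j$. It is not incidence, because at most three lines of a smooth cubic surface meet pairwise.

Suppose it is equality. Then $\delta$ is $\mathfrak S_6$-invariant, so $\mathfrak S_6$ acts on the field $\mathbb C(V)$ fixing $\mathbb C(\mathcal M_6)$. It must preserve the intermediate field $\mathbb C(|-2K_S|)$, which by (P2) is Galois over $\mathbb C(\mathcal M_6)$ with group $\mathfrak S_5$. Every homomorphism $\mathfrak S_6\to\mathfrak S_5$ is trivial on the simple group $\mathfrak A_6$. Hence $\Gamma_{g*a}=\Gamma_a$ for $g=(1\,2\,3)$.

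But $\Gamma_{g*a}$ is the image of $\Gamma_a$ under a projectivity of order three permuting $e_1,e_2,e_3$. This would be a non trivial automorphism of $C_a$, which is a general curve of genus $6$: a contradiction.
\end{proof}

\begin{proof}[\sf Proof of Theorem B]
We have just seen that $\Phi$ identifies $G$ with the subgroup $\mathfrak S_6\times\langle\rho\rangle$ of $W(E_6)$. This subgroup preserves $\mathsf s$ and has order $1440=51840/36$, so it is the stabilizer of $\mathsf s$. Therefore $\mu\mapsto\mu(\mathsf s)$ identifies $\mathcal N/G$ with $\mathcal D_6$. By (\ref{quot}), $\Phi$ descends to a birational map over $\mathcal A_5$
$$\phi:\mathcal X=V/G\longrightarrow\mathcal N/G=\mathcal D_6,\qquad\phi(X_a)=\{\delta_i(\pm a)\}.$$
In particular $\deg\mathfrak j=36$.

The group $G$ is transitive on $\mathsf s$, and the stabilizer of $l_6$ in $G$ is $\mathfrak S_5$. Hence $\mathcal N/\mathfrak S_5=\mathcal R'$, and $\Phi$ descends to a birational map $\mathcal R_6^{cb}\to\mathcal R'$. It is a map over $\mathcal R_6$ since $\mu_a(l_6)=\delta(a)$. Finally $\deg n=1920/120=16$.
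\end{proof}

\section{Moduli of Igusa pencils, of $E_6$-quartics and of Prym sextics}

The spaces in Theorem {\sf C} are quotients of linear representations, and the argument is now routine. We use the no-name lemma, see \cite{P2}. It says that if a finite group $H$ acts faithfully on an irreducible variety $Z$, and $\mathcal E$ is an $H$-equivariant vector bundle of rank $r$ on $Z$, then $\mathcal E/H$ is birational to $Z/H\times\mathbb A^r$.

\begin{proof}[\sf Proof of Theorem C]
First let $\mathfrak S_6$ act on $V$ by permuting $z_1,\dots,z_6$. Together with $-1$ this action generates $G$. Write $V=\mathbb Cs_2\oplus V'$ as a representation, where $s_2=\sum z_i^2$. The map $(\lambda,a')\mapsto\lambda(s_2+a')$ shows that $\mathcal P^I=\mathbb P(V)/\mathfrak S_6$ is birational to $V'/\mathfrak S_6$. It also shows that $\mathcal X=V/G$ is birational to $\mathbb A^1/\{\pm1\}\times V'/\mathfrak S_6$.

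Now $V'$ contains the standard representation $\{\sum t_iz_i^2\mid\sum t_i=0\}$, whose quotient is $\mathbb A^5$. By the no-name lemma $V'/\mathfrak S_6$ is rational, and so are $\mathcal P^I$ and $\mathcal X$.

Next let $\mathcal T$ be the variety of Prym sextics $(\Gamma,\theta)$ with nodes at $e_1,\dots,e_4$. It is finite and \'etale over an open set of $|-2K_S|$, so all its components dominate $\mathcal R_6$. Its degree over $\mathcal R_6$ is $1920$, by the count in Theorem \ref{bound}. Since $\deg\delta=1920$, the variety $\mathcal T$ is irreducible and $a\mapsto(\Gamma_a,\theta_a)$ is birational. This map is equivariant for the action $*$ of $\mathfrak S_4$. Hence $\mathcal R_6^{ps}=\mathcal T/\mathfrak S_4$ is birational to $V/\mathfrak S_4$.

A faithful representation of $\mathfrak S_4$ contains an irreducible one $U$ of dimension $3$, and $\mathfrak S_4$ acts faithfully on $\mathbb P(U)$. We apply the no-name lemma to $V\to U$ and to the tautological line bundle of $\mathbb P(U)$. It shows that $V/\mathfrak S_4$ is birational to $\mathbb P(U)/\mathfrak S_4\times\mathbb A^{13}$. The first factor is a unirational surface, hence it is rational.
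\end{proof}

\begin{thebibliography}{HMSV}

\bibitem[B1]{B1} A. Beauville, \emph{Vari\'et\'es de Prym et jacobiennes interm\'ediaires}, Ann. Sci. \'Ec. Norm. Sup\'er. 10 (1977), 309--391.

\bibitem[B2]{B2} A. Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. 48 (2000), 39--64.

\bibitem[Be]{Be} M. Beltrametti, \emph{On the Chow group and the intermediate Jacobian of a conic bundle}, Ann. Mat. Pura Appl. 141 (1985), 331--351.

\bibitem[CG]{CG} H. Clemens, P. Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. 95 (1972), 281--356.

\bibitem[CKS]{CKS} I. Cheltsov, A. Kuznetsov, C. Shramov, \emph{Coble fourfold, $\mathfrak S_6$-invariant quartic threefolds, and Wiman--Edge sextics}, Algebra Number Theory 14 (2020), 213--274.

\bibitem[Co]{Co} A. Coble, \emph{Point sets and allied Cremona groups, I}, Trans. Amer. Math. Soc. 16 (1915), 155--198.

\bibitem[D]{D} I. Dolgachev, \emph{Classical Algebraic Geometry: a modern view}, Cambridge University Press, 2012.

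\bibitem[DO]{DO} I. Dolgachev, D. Ortland, \emph{Point sets in projective spaces and theta functions}, Ast\'erisque 165 (1988).

\bibitem[Do]{Do} R. Donagi, \emph{The fibers of the Prym map}, Contemp. Math. 136 (1992), 55--125.

\bibitem[DS]{DS} R. Donagi, R. Smith, \emph{The structure of the Prym map}, Acta Math. 146 (1981), 25--102.

\bibitem[FV]{FV} G. Farkas, A. Verra, \emph{The universal abelian variety over $\mathcal A_5$}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016), 521--542.

\bibitem[HMSV]{HMSV} B. Howard, J. Millson, A. Snowden, R. Vakil, \emph{A description of the outer automorphism of $S_6$, and the invariants of six points in projective space}, J. Combin. Theory Ser. A 115 (2008), 1296--1303.

\bibitem[P1]{P1} Yu. Prokhorov, \emph{The rationality problem for conic bundles}, Russian Math. Surveys 73 (2018), 375--456.

\bibitem[P2]{P2} Yu. Prokhorov, \emph{Fields of invariants of finite linear groups}, in: Cohomological and geometric approaches to rationality problems, Progr. Math. 282 (2010), 245--273.

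\bibitem[SB]{SB} N. Shepherd-Barron, \emph{Invariant theory for $S_5$ and the rationality of $M_6$}, Compositio Math. 70 (1989), 13--25.

\bibitem[vdG]{vdG} G. van der Geer, \emph{On the geometry of a Siegel modular threefold}, Math. Ann. 260 (1982), 317--350.

\bibitem[V]{V} A. Verra, \emph{The Igusa quartic and the Prym map, with some rational moduli}, arXiv:2003.09992.

\end{thebibliography}

\end{document}
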